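\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\title{Optimal diameter computation within bounded mim-width graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Oh}{{\cal O}}
\newcommand{\mim}{\operatorname{mim}}
\newcommand{\Out}{\operatorname{Out}}
\newenvironment{proofclaim}{\noindent{\it Proof.}}{\hfill $\diamond$ \medskip}

\begin{document}

\maketitle

\begin{abstract}
Ducoffe (2020) proved that the diameter of a graph of bounded clique-width can be computed in almost linear time. We study the same problem for the much more general parameter mim-width. Given an $m$-edge graph and a branch decomposition of mim-width $k$, we compute all the eccentricities in expected $\Oh_{k,\epsilon}(m^{3/2+\epsilon})$ time, for any $\epsilon>0$. The exponent does not depend on $k$, whereas the methods based on VC-dimension give an exponent that tends to $2$. We also give a matching reduction: an $\Oh_k(m^c)$-time algorithm for every $k$ would solve Exact Triangle on $N$ vertices in $\Oh(N^{2c+\epsilon})$ time. In particular, the exponent $3/2$ is optimal for combinatorial algorithms under the Boolean Matrix Multiplication conjecture. Our main tool is a substitute for range trees that works in unbounded dimension, and only needs two set systems to have no large induced matching.
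\end{abstract}

\section{Introduction}\label{sec:intro}

All graphs in this paper are simple, undirected, unweighted and connected. The parameter we study is {\em mim-width}, which was introduced by Vatshelle~\cite{Vat12}. Informally, a graph has small mim-width if it can be split recursively along cuts that contain no large induced matching; see Sec.~\ref{sec:mim} for the definition. Mim-width is bounded whenever treewidth, clique-width or rank-width is. It is also bounded on many classes of unbounded clique-width: interval, circular-arc, permutation and convex graphs, and, for fixed $d$ and $H$, the $d$-trapezoid graphs, $d$-polygon graphs, complements of $d$-degenerate graphs~\cite{BV13} and $H$-graphs~\cite{FGR20}. It remains bounded under taking arbitrary powers~\cite{JKST19}. For these reasons it has become a standard common setting for algorithms on NP-hard problems.

\smallskip
We are concerned with a polynomial-time problem. The diameter of an $n$-vertex $m$-edge graph can be computed in $\Oh(nm)$ time, and under the Strong Exponential-Time Hypothesis (SETH) it cannot be computed in $\Oh(m^{2-\epsilon})$ time~\cite{RV13}. Cabello and Knauer~\cite{CK09} used orthogonal range queries to get almost linear time on graphs of bounded treewidth; see~\cite{AVW16,BHM20} for the dependency on the width. Coudert, Ducoffe and Popa~\cite{CDP19} showed that under SETH a truly subquadratic algorithm must depend exponentially on the clique-width, and Ducoffe~\cite{Duc20} gave an almost linear-time algorithm with such a dependency. All these algorithms use the fact that distances across a cut are described by a bounded number of coordinates. Cuts of bounded mim-width come with no such coordinates.

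A second line of work handles graphs whose balls have VC-dimension at most $d$~\cite{DHV22,DKP24,CCG25}. It yields $\tilde\Oh(mn^{1-1/(2d)})$ time~\cite{CCG25}. Graphs of mim-width $k$ fit into this framework with $d=\Oh(k)$, as one can see from Lemma~\ref{lem:balls} below and the argument of Bousquet and Thomass\'e for rank-width~\cite{BT15}. This gives the exponent $2-\Theta(1/k)$, and we know of no better bound for mim-width. Kluk, Pilipczuk, Pilipczuk and Stamoulis~\cite{KPPS25} asked, for minor-closed classes, whether the saving in the exponent can be made independent of the parameter. For mim-width we prove that it can, and we identify the exponent.

\paragraph{Results.}
\begin{enumerate}
\item Given a branch decomposition of mim-width $k$, all the eccentricities, and hence the diameter, the radius and the center, can be computed in expected $\Oh_{k,\epsilon}(m^{3/2+\epsilon})$ time (Theorem~\ref{thm:ecc}). The algorithm is Las Vegas, and it does not use fast matrix multiplication.
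\item If for every $k$ one can decide in $\Oh_k(m^c)$ time whether such a graph has diameter at most three, then Exact Triangle can be solved in $\Oh(N^{2c+\epsilon})$ time (Theorem~\ref{thm:lb}). The reduction is combinatorial, and triangle detection is a special case of Exact Triangle. So $3/2$ is the optimal exponent for combinatorial algorithms, unless the combinatorial Boolean Matrix Multiplication (BMM) conjecture~\cite{VW18} fails.
\end{enumerate}
Under these hypotheses, the combinatorial exponent of the diameter problem thus takes three values along the usual hierarchy of width parameters. It is $1$ for bounded clique-width~\cite{Duc20}, and $3/2$ for bounded mim-width. It is $2$ for the next parameter, sim-width, because split graphs have sim-width at most one~\cite{KKST17} and are SETH-hard~\cite{BCH16}.

Our algorithm has two limitations. The decomposition must be given, as is customary for mim-width, which is NP-hard to compute even when it is bounded by a constant~\cite{BBD25}. Moreover, the hidden dependency on $k$ is very large. It has to be at least exponential under SETH, by~\cite{CDP19}.

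\paragraph{Overview of our techniques.}
A cut of bounded mim-width has a vertex cover of size $\Oh(\sqrt m)$. So we can afford to compute the distances to a set $Z$ of about $\sqrt m$ hubs, and to recurse on both sides. Small separators alone are not enough, since the problem is SETH-hard already for polylogarithmic treewidth. We must still maximize $\min_{z\in Z}(d(u,z)+d(z,v))$ over the pairs that cross the cut, which is a problem in dimension $\sqrt m$. The structure we exploit is the following. The vertices split into $\Oh(|Z|)$ clusters, and the containment relation between the vertices of one cluster and the balls centered in $Z$ has no large induced matching.

Having no large induced matching in {\em one} set system does not lead to efficient range searching: non-incidence between points and lines is an example. Our main observation is that it does when {\em both} the data and the queries have this property. The corresponding structure, which we call a {\em sieve}, is built by induction on the size of the largest induced matching (Sec.~\ref{sec:sieve}).

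Building one exact sieve for every pair of clusters would take quadratic time, just to read the distances involved. We therefore build one sieve per cluster, from a random sample of queries. On the other queries it may report false candidates, but it never loses a true one. Since a sieve has a short description, it must reject almost all the candidates once it rejects the sampled ones. After a constant number of rounds no candidate remains, and this certifies the answer (Sec.~\ref{sec:diam}).

Several ingredients are borrowed. The recursion over balanced cuts is that of~\cite{CK09,Duc20}. Lemma~\ref{lem:balls} adapts to individual radii the proof that taking a power at most doubles the mim-width~\cite{JKST19}, and Lemma~\ref{lem:gen} is the representative-set argument of~\cite{BV13}. We use the $\epsilon$-net theorem~\cite{HW87} and the Occam's razor argument~\cite{BEHW87}, and our sampling rounds are in the spirit of Clarkson's algorithms~\cite{Cla95}. The lower bound starts from the usual gadget for diameter reductions~\cite{RV13}, and removes bicliques at random, in analogy with the removal of short cycles in~\cite{ABKZ22}.

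\paragraph{Notations.}
Let $G=(V,E)$ have $n\ge2$ vertices and $m$ edges. We write $d(u,v)$ for the distance in $G$. The eccentricity of $v$ is $\max_u d(u,v)$, and the diameter is the largest eccentricity. The volume of a vertex-subset is the sum of the degrees of its vertices. Subscripts in $\Oh_{k,\epsilon}(\cdot)$ list the parameters on which the hidden constant depends; we drop them inside the proofs. We work on the word RAM.

\section{Mim-width and branch decompositions}\label{sec:mim}

For $A\subseteq V$, let $\mim(A)$ be the largest $p$ for which there are $a_1,\ldots,a_p\in A$ and $b_1,\ldots,b_p\notin A$ such that $a_ib_j\in E$ if and only if $i=j$. We call these $p$ edges an {\em induced matching of the cut}. Note that $\mim(A)=\mim(V\setminus A)$.

A {\em branch decomposition} is a rooted binary tree $T$ whose leaves are the vertices of $G$. For a node $x$, let $V_x$ be the set of leaves below $x$. The {\em mim-width} of $T$ is $\max_x\mim(V_x)$, and the mim-width of $G$ is the minimum over all $T$. The {\em restriction} of $T$ to $S\subseteq V$ is obtained by deleting the nodes with no leaf of $S$ below them and suppressing the nodes with one child.

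Until the end of Sec.~\ref{sec:diam}, $T$ is a fixed branch decomposition of mim-width at most $k$. We denote by $s$ the largest size of a matching, not necessarily induced, across one of the cuts $(V_x,V\setminus V_x)$.

\begin{lemma}\label{lem:matching}
We have $s\le(2k+2)\sqrt m$.
\end{lemma}

\begin{proof}
Take a matching across one of the cuts. At most $2\sqrt m$ vertices have degree greater than $\sqrt m$, and we discard the matching edges that contain one. Then we repeatedly pick a remaining edge, and discard every matching edge with an end adjacent to one of its ends. Each step removes at most $2\sqrt m$ edges, including the picked one. The picked edges form an induced matching of the cut, so there are at most $k$ steps.
\end{proof}

\paragraph{Balls across a cut.}
The next lemma transfers the absence of induced matchings from edges to distances. It uses the fact that $G$ is undirected and unweighted.

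\begin{lemma}\label{lem:balls}
Let $A\subseteq V$, let $u_1,\ldots,u_p\in A$ and $z_1,\ldots,z_p\notin A$, and let $r_1,\ldots,r_p,t_1,\ldots,t_p$ be integers. If $d(u_i,z_j)\le r_i+t_j$ holds exactly when $i=j$, then $p\le2\mim(A)$.
\end{lemma}

\begin{proof}
On a shortest path from $u_i$ to $z_i$, let $a_ib_i$ be the first edge that leaves $A$, with $a_i\in A$. Put $\alpha_i=d(u_i,a_i)-r_i$ and $\beta_i=d(b_i,z_i)-t_i$. Then $\alpha_i+1+\beta_i\le0$. For $i\ne j$ we have $d(u_i,z_j)\ge r_i+t_j+1$, so the triangle inequality gives $\alpha_i+d(a_i,b_j)+\beta_j\ge1$. Hence
\begin{equation}\label{eq:cross}
d(a_i,b_j)\ \ge\ 2+\alpha_j-\alpha_i\qquad(i\ne j).
\end{equation}
Suppose that $a_ib_j\in E$ with $i\ne j$. By~\eqref{eq:cross}, $\alpha_i-\alpha_j\ge1$. The walk $a_j,b_j,a_i,b_i$ shows that $d(a_j,b_i)\le3$, so~\eqref{eq:cross} with $i$ and $j$ exchanged gives $\alpha_i-\alpha_j\le1$. Thus $\alpha_i$ and $\alpha_j$ have different parities. It follows that the edges $a_ib_i$ with $\alpha_i$ even form an induced matching of the cut, and so do those with $\alpha_i$ odd.
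\end{proof}

\paragraph{Clusters.}
To apply Lemma~\ref{lem:balls} to balls centered in a given set $Z$, we need cuts that avoid $Z$.

\begin{lemma}\label{lem:clusters}
For every nonempty $Z\subseteq V$, there is a partition of $V$ into at most $3|Z|$ sets, called {\em clusters}, such that every cluster $X$ is either a single vertex of $Z$, or satisfies $X\cap Z=\emptyset$ and $\mim(X)\le2k$. For any $W\subseteq V$, the nonempty intersections of the clusters with $W$ can be computed in $\Oh(|W|+|Z|)$ time from the restriction of $T$ to $W\cup Z$.
\end{lemma}

\begin{proof}
Call a node $x$ {\em marked} if $V_x\cap Z\ne\emptyset$. Call it {\em special} if it is a leaf in $Z$ or has two marked children. There are fewer than $2|Z|$ special nodes. For a special node $y$, let $\hat y$ be the highest ancestor of $y$, possibly $y$ itself, with $V_{\hat y}\cap Z=V_y\cap Z$. The paths from $\hat y$ to $y$ partition the marked nodes. A vertex $u\notin Z$ belongs to $V_{\hat y}\setminus V_y$ exactly when its lowest marked ancestor lies on the path of $y$. So the nonempty sets $V_{\hat y}\setminus V_y$ partition $V\setminus Z$, and we add the singletons of $Z$.

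An edge that leaves $V_{\hat y}\setminus V_y$ either leaves $V_{\hat y}$ or enters $V_y$. An induced matching has at most $k$ edges of each kind. Finally, the cluster of $u\notin Z$ is determined by the set $V_x\cap Z$, where $x$ is its lowest marked ancestor. This set is the same in the restricted tree, where one traversal finds all the clusters.
\end{proof}

\section{Sieves}\label{sec:sieve}

This section does not involve the graph. Let $Z$ be a set of size at most $n$. We consider two kinds of vectors in $\{-n,\ldots,n\}^Z$, called {\em rows} and {\em columns}; families of rows or columns may contain repetitions. A row $a$ is {\em close} to a column $b$ if $a(z)+b(z)\le0$ for some $z\in Z$.

An {\em element} is a pair $e=(z,t)$ with $z\in Z$ and $t\in\{-n,\ldots,n\}$. It {\em hits} the row $a$ if $a(z)\le t$, and it hits the column $b$ if $b(z)\le-t$. Otherwise it {\em misses} them. Thus $a$ is close to $b$ if and only if some element hits both.

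\begin{definition}
Let $F$ be a set of elements. The {\em breadth} of a family of rows (or of columns) with respect to $F$ is the largest $p$ for which there are members $x_1,\ldots,x_p$ of the family and elements $e_1,\ldots,e_p\in F$ such that $e_i$ hits $x_j$ if and only if $i=j$. If $F$ is not specified, it is the set of all elements.
\end{definition}

Breadth does not increase when members or elements are removed.

\begin{definition}
A {\em sieve} for a family $I$ of rows is a rooted forest in which some leaves are {\em accepting}. Every node carries a subfamily of $I$ and a {\em guard}, which is a conjunction of conditions of the form ``$e$ hits $b$'' or ``$e$ misses $b$''. A column $b$ {\em reaches} a node if it satisfies the guards of this node and of all its ancestors. We require that the accepting leaves reached by any one column carry pairwise disjoint subfamilies, and we denote their union by $\Out(b)$.

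The sieve is {\em sound} if, for every column $b$, $\Out(b)$ contains all the rows of $I$ that are not close to $b$. It is {\em exact} on a family $J$ of columns if, for every $b\in J$, no row of $\Out(b)$ is close to $b$.
\end{definition}

\begin{theorem}\label{thm:sieve}
Fix $p,q\ge1$ and $\delta>0$. Let $I$ be a family of at most $n$ rows, of breadth at most $p$, and let $J$ be a family of columns, of breadth at most $q$. In expected $\Oh((|I|+|J|)(|Z|+1)n^\delta)$ time we can construct a sound sieve for $I$ that is exact on $J$, such that:
\begin{enumerate}
\item it is described by $\Oh(|I|n^\delta)$ bits;
\item every row belongs to $\Oh(n^\delta)$ accepting leaves;
\item given random access to any column, the accepting leaves that it reaches can be listed in $\Oh(n^\delta)$ time.
\end{enumerate}
The hidden constants depend only on $p,q,\delta$.
\end{theorem}

We use breadth through the following two facts, and once more in the proof of Lemma~\ref{lem:peel}.

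\begin{lemma}\label{lem:gen}
Suppose that a family has breadth at most $p$ with respect to $F$.
\begin{enumerate}
\item Every $F'\subseteq F$ contains at most $p$ elements that together hit all the members hit by $F'$.
\item The sets of members missed by the elements of $F$ form a set system of VC-dimension at most $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
In an inclusion-minimal subset of $F'$ that hits the same members as $F'$, each element hits a member that the others miss. So this subset has at most $p$ elements. If $p+1$ members were shattered, then for each of them some element would hit it and miss the other $p$.
\end{proof}

We never list all the elements. A set $F$ is {\em capped} if it has the form $\{(z,t)\mid t\le c(z)\}$, and it is then represented by the vector $c$. When $t$ increases, the element $(z,t)$ hits more rows and fewer columns.

The key step peels off the rows in a bounded number of layers. On each layer, the elements that do not hit almost all the remaining rows fall into a bounded number of sets of smaller breadth.

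\begin{lemma}\label{lem:peel}
For $p\ge1$ and $0<\theta<1$ there is a constant $C=C(p,\theta)\ge1$ with the following property. Let $I$ be a family of $N\le n$ rows that has breadth at most $p$ with respect to a capped set $F$. In expected $\Oh(N(|Z|+1)\log n)$ time we can compute
\begin{itemize}
\item a partition $P_1,\ldots,P_g$ of $I$, with $g\le2/\theta$,
\item a subfamily $I^*\subseteq I$ with $|I^*|\le\theta N$, and
\item for each $h\le g$, a list ${\cal L}_h$ of at most $C$ capped subsets of $F$,
\end{itemize}
such that the following holds. Put $I_h=P_h\cup\cdots\cup P_g$, and call an element of $F$ {\em $h$-heavy} if it misses fewer than $\theta N$ rows of $I_h$. Then:
\begin{enumerate}
\item $P_h$ has breadth at most $p-1$ with respect to every set of ${\cal L}_h$;
\item every element of $F$ that hits a row of $P_h\setminus I^*$ is $h$-heavy or belongs to a set of ${\cal L}_h$.
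\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta=\theta^2/p$. We start from $I_1=I$ and perform the following round while $I_h\ne\emptyset$. If all the elements of $F$ are $h$-heavy, we set $P_h=I_h$ and ${\cal L}_h=\emptyset$, and we stop. Both properties are then trivial for $h$.

Otherwise, among the elements of $F$ that are not $h$-heavy, let $e^*$ hit the largest number of rows of $I_h$. Let $P_h$ consist of the rows of $I_h$ missed by $e^*$, and let $I_{h+1}=I_h\setminus P_h$. Since $|P_h|\ge\theta N$, there are at most $1/\theta$ rounds of this kind. Hence $g\le1/\theta+1\le2/\theta$.

Let $Q$ be a sample of $C$ independent uniformly random rows of $I_{h+1}$, or $Q=\emptyset$ if $I_{h+1}$ is empty. By Lemma~\ref{lem:gen} and the $\epsilon$-net theorem~\cite{HW87}, we can choose $C=C(p,\theta)$ so that, with probability at least $1/2$,
\begin{equation}\label{eq:net}
\text{every element of $F$ that hits all of $Q$ misses at most $\eta N$ rows of $I_{h+1}$.}
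\end{equation}
For $r\in Q$, let $F_r$ be the set of elements of $F$ that miss $r$. This set is capped. We put ${\cal L}_h=\{F_r\mid r\in Q\}$.

To prove Property~1, suppose that $p$ rows of $P_h$ and $p$ elements of $F_r$ witness breadth $p$. The element $e^*$ hits $r$ and misses these rows, while these elements miss $r$. Adding $r$ and $e^*$ gives a witness of breadth $p+1$, a contradiction.

Let $F^0$ be the set of elements of $F$ that are not $h$-heavy and hit all of $Q$. Let $I^*_h$ consist of the rows of $P_h$ that are hit by $F^0$, and let $I^*=\bigcup_hI^*_h$. Property~2 holds by construction.

It remains to bound $|I^*|$. Let $e\in F^0$. By the choice of $e^*$, the element $e$ hits at most $|I_{h+1}|$ rows of $I_h=P_h\cup I_{h+1}$. So the number of rows that it hits in $P_h$ is at most the number of rows that it misses in $I_{h+1}$. Under~\eqref{eq:net} this is at most $\eta N$. By Lemma~\ref{lem:gen}, at most $p$ elements of $F^0$ already hit all of $I^*_h$, and thus $|I^*_h|\le p\eta N=\theta^2N$. We check this last inequality, and we resample $Q$ until it holds. Summing over the rounds gives $|I^*|\le\theta N$.

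For the running time, fix $z$. The elements $(z,t)\in F$ that are not $h$-heavy are those with $t$ below some threshold, which we find by sorting the $z$-coordinates of the rows. To compute $e^*$ and $I^*_h$, it suffices to consider the largest such $t$ for each $z$.
\end{proof}

We can now build the sieve.

\begin{proof}[Proof of Theorem~\ref{thm:sieve}]
Say that a sieve is {\em $F$-exact} on $J$ if, for all $b\in J$ and $a\in\Out(b)$, no element of $F$ hits both $a$ and $b$. Say that a sieve for $N$ rows has {\em overhead} at most $\lambda$ if the sizes of the subfamilies at its nodes sum to at most $\lambda N$, and every column reaches at most $\lambda$ nodes. Nodes with an empty subfamily are always omitted. We keep $q$ fixed.

\begin{claim}\label{claim:sieve}
For all $p\ge0$ and $\delta>0$ there is a constant $K$ with the following property. If a family $I$ of $N$ rows has breadth at most $p$ with respect to a capped set $F$, and $J$ has breadth at most $q$, then there is a sound sieve for $I$ that is $F$-exact on $J$ and has overhead at most $KN^\delta$. It is a tree whose degrees and guard sizes are bounded in terms of $p,q,\delta$.
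\end{claim}

\begin{proofclaim}
We use induction on $p$, for all $\delta$ at once, and for fixed $p$ we use induction on $N$. If $p=0$, no element of $F$ hits a row, and a single accepting node suffices.

Let $p\ge1$. Choose $\theta$ with $(2q+2)\theta^\delta\le1/2$, and apply Lemma~\ref{lem:peel}. For each $h$, by Lemma~\ref{lem:gen} we can choose at most $q$ $h$-heavy elements that hit every column of $J$ that is hit by some $h$-heavy element. We call them the {\em tests} of layer $h$, and we order all the tests by layer, breaking ties arbitrarily. The root carries $I$ and has the following children. In each recursive construction, $J$ is replaced by its columns that reach the node under consideration.
\begin{itemize}
\item[(a)] One child carries $I^*$ and has an empty guard. It is the root of a sieve built recursively with the same $p$ and $F$.
\item[(b)] For each test $e$, say of layer $h$, one child carries the rows of $I_h\setminus I^*$ that $e$ misses. Its guard states that $e$ is the first test that hits $b$. It is also the root of a sieve built recursively with the same $p$ and $F$.
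\item[(c)] For each $h$, one child carries $P_h\setminus I^*$. Its guard states that all the tests of layers $1,\ldots,h$ miss $b$. Initially this child is an accepting leaf. Then, for each $F'\in{\cal L}_h$ in turn, we refine every accepting leaf of its current subtree: the leaf ceases to be accepting, and we attach below it a sieve for its rows, built for $p-1$ and $F'$. This is possible by Property~1 of Lemma~\ref{lem:peel}.
\end{itemize}
The children of types (a) and (b) carry at most $\theta N<N$ rows each, so the recursion is well-founded.

{\it Soundness.} Let $b$ be any column. If no test hits $b$, then the children that it reaches carry $I^*,P_1\setminus I^*,\ldots,P_g\setminus I^*$, which partition $I$. Otherwise, let $e$ be the first test that hits $b$, and let $h$ be its layer. The children reached carry $I^*$, the families $P_j\setminus I^*$ for $j<h$, and the rows of $I_h\setminus I^*$ missed by $e$. These families are disjoint. Every row outside them is hit by $e$, and hence is close to $b$. Disjointness and soundness follow by induction.

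{\it Exactness.} Let $b\in J$, and let $e\in F$ hit both $b$ and a row $a$. By induction, $a$ is not output below a child of type (a) or (b). Suppose that $a\in P_h\setminus I^*$ and that $b$ reaches the corresponding child of type (c). The tests of layer $h$ miss $b$, so $e$ is not $h$-heavy. By Property~2 of Lemma~\ref{lem:peel}, $e$ belongs to some $F'\in{\cal L}_h$. The refinement made for $F'$ removes $a$ from the output of $b$.

{\it Overhead.} By the induction hypothesis for $p-1$ and $\delta/C$, every sieve used in (c) has overhead at most $\mu=K'N^{\delta/C}$, where $K'\ge1$ is a constant. One refinement multiplies the overhead by at most $1+\mu\le2\mu$. So each subtree of type (c) has overhead at most $(2\mu)^C=(2K')^CN^\delta$. These subtrees carry disjoint families, and there are at most $2/\theta$ of them.

There are at most $2q/\theta$ children of type (b), so the children of types (a) and (b) carry at most $(2q+1)N$ rows in total. A column reaches at most two of them, and each of their subtrees has overhead at most $K(\theta N)^\delta$. Altogether, the overhead is at most
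$$(2q+2)K\theta^\delta N^\delta+\frac3\theta(2K')^CN^\delta .$$
This is at most $KN^\delta$ for $K=6(2K')^C/\theta$.
\end{proofclaim}

Consider the time spent at a node with $N'$ rows that is reached by $M'$ columns of $J$. For each $z$ and $h$, the $h$-heavy element $(z,t)$ with the least $t$ hits every column hit by the other $h$-heavy elements $(z,t')$. So there are at most $|Z|$ candidates for the tests of a layer. A minimal subset of them that hits the same columns is found in $\Oh((M'+1)|Z|)$ time, by counting for each column the candidates that hit it. With Lemma~\ref{lem:peel}, the node costs $\Oh((N'+M')(|Z|+1)\log n)$ expected time.

Now apply Claim~\ref{claim:sieve} to the set of all elements, with $\delta/2$ in place of $\delta$. We get a sound sieve that is exact on $J$ and has overhead $\lambda=\Oh(n^{\delta/2})$. It is built in expected $\Oh(\lambda(|I|+|J|)(|Z|+1)\log n)$ time, and it is described by $\Oh(\lambda|I|\log n)$ bits.

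At least half of the rows belong to at most $2\lambda$ accepting leaves. We erase the other rows from this sieve, and we repeat the construction for them. The union of the resulting $\Oh(\log n)$ trees has all the required properties, since the logarithmic factors are absorbed by $n^{\delta/2}$.
\end{proof}

\section{The diameter problem}\label{sec:diam}

The main result of the paper is the following.

\begin{theorem}\label{thm:ecc}
Let $k\ge1$ and $\epsilon>0$. Given an $m$-edge graph and a branch decomposition of mim-width at most $k$, a Las Vegas algorithm computes all the eccentricities in expected $\Oh_{k,\epsilon}(m^{3/2+\epsilon})$ time. More precisely, the expected time is $\Oh_{k,\epsilon}(s\cdot m^{1+\epsilon})$, where $s$ is the largest size of a matching across a cut of the decomposition.
\end{theorem}

\subsection{Balanced cuts and hubs}

A {\em split} of a set $W\subseteq V$ is a partition of $W$ into two nonempty sets $A=W\cap V_x$ and $B=W\setminus V_x$, where $x$ is a node of $T$. A {\em hub set} for this split is a nonempty $Z\subseteq V$ that meets every path of $G$ from $A$ to $B$. In that case,
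\begin{equation}\label{eq:hub}
d(u,v)=\min_{z\in Z}\big(d(u,z)+d(z,v)\big)\qquad\text{for all }u\in A,\ v\in B.
\end{equation}

\begin{lemma}\label{lem:hubs}
In $\Oh(sm\log^3n)$ time we can split $V$ recursively down to single vertices, with recursion depth $\Oh(\log n)$, and compute for each set $W$ that is split:
\begin{itemize}
\item a hub set $Z_W$ of size $\Oh(s\log n)$;
\item the distances $d(u,z)$ for all $u\in W$ and $z\in Z_W$;
\item the restriction of $T$ to $W\cup Z_W$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $|W|\ge2$. Let $Z'$ be the hub set of the parent of $W$, or $Z'=\emptyset$ if $W=V$. We maintain that every edge leaving $W$ has an end in $Z'$.

We restrict the tree of the parent to $W\cup Z'$. Starting from its root, we move to the child with more leaves in $W$, until at most $2|W|/3$ such leaves remain. The node $x$ that we reach has at least $|W|/3$ leaves in $W$, and it defines the split $(A,B)$. Let $S$ be the set of ends of a maximal matching between $A$ and $B$, so that $|S|\le2s$. Put $Z_W=Z'\cup S$. Every edge that leaves $A$ or $B$ has an end in $Z_W$. This preserves the invariant, and it shows that $Z_W$ is a hub set; it is nonempty because $G$ is connected. The depth is $\Oh(\log n)$, and so $|Z_W|=\Oh(s\log n)$.

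The distances between $W$ and $Z'$ are inherited from the parent. For $z\in S$, we run Dijkstra's algorithm on the vertex-set $W\cup Z'$, using only the edges with at least one end in $W$. The initial labels are $0$ at $z$ and the known value $d(z,z')$ at each $z'\in Z'$. Consider a shortest path of $G$ from $z$ to a vertex $u\in W$. By the invariant, all the vertices that follow its last vertex in $Z'$ lie in $W$; if it avoids $Z'$, then it lies entirely in $W$. So this run computes $d(z,u)$.

There are at most $\min\{2s,|W|\}$ runs, and each takes $\Oh((\operatorname{vol}(W)+|Z'|)\log n)$ time, where $\operatorname{vol}(W)$ is the volume of $W$. The sets at one level of the recursion are disjoint. Hence one level costs $\Oh(sm\log^2n)$ time, which also covers the matchings, the trees and the copying of distances.
\end{proof}

\subsection{Farthest vertices across a cut}

\begin{lemma}\label{lem:cut}
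Let $(A,B)$ be a split of $W$ with hub set $Z$, given with the data of Lemma~\ref{lem:hubs}. For every $\epsilon>0$, we can compute all the values $\max_{u\in A}d(u,v)$, for $v\in B$, in expected $\Oh_{k,\epsilon}(|W||Z|n^\epsilon)$ time. The same holds with $A$ and $B$ exchanged.
\end{lemma}

\begin{proof}
The two statements have the same proof. Let $x$ be the node that defines the split, and let $Z^1=Z\cap V_x$ and $Z^2=Z\setminus V_x$. By Lemma~\ref{lem:clusters}, we partition each of $A$ and $B$ into $\Oh(|Z|)$ nonempty intersections with clusters. We call them {\em blocks}, and we use the letters $X$ and $Y$ for blocks of $A$ and of $B$ respectively. Set
$$\gamma=\epsilon/4,\qquad\tau=\lfloor2/\gamma\rfloor+1,\qquad\delta=\epsilon/(4\tau).$$

\smallskip
{\bf The algorithm.}
We maintain a threshold $D_v$ for every $v\in B$, initially $0$, and a set ${\cal C}\subseteq A\times B$ of {\em candidates}, initially $A\times B$. The invariant is:
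\begin{equation}\label{eq:inv}
D_v\le\max_{u\in A}d(u,v)\ \text{ for all }v\in B,\qquad\text{and}\qquad d(u,v)>D_v\ \Longrightarrow\ (u,v)\in{\cal C}.
\end{equation}
We stop when ${\cal C}$ is empty, and then the thresholds are the required values.

Given the thresholds, associate to $u\in A$ the vector $z\mapsto d(u,z)$, and to $v\in B$ the vector $z\mapsto d(v,z)-D_v$. We consider two kinds of instances of Theorem~\ref{thm:sieve}.
\begin{itemize}
\item For a block $X$ of $A$, the coordinates are $Z^1$, the rows are the vectors of $X$, and the columns are vectors of $B$.
\item For a block $Y$ of $B$, the coordinates are $Z^2$, the rows are the vectors of $Y$, and the columns are vectors of $A$.
\end{itemize}
By~\eqref{eq:hub}, a pair $(u,v)\in X\times Y$ satisfies $d(u,v)\le D_v$ if and only if it is close in the instance of $X$ or in the instance of $Y$.

\begin{claim}\label{claim:breadth}
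In each of these instances, the rows have breadth at most $4k$, and the family of all columns has breadth at most $2k$.
\end{claim}

\begin{proofclaim}
Whether an element $(z,t)$ hits the vector of a vertex $w$ is a condition of the form $d(w,z)\le r_w\pm t$, where $r_w$ is $0$ or $D_w$. So Lemma~\ref{lem:balls} applies to any cut that separates the vertices from the coordinates. A block either has a single row, or lies in a cluster that avoids $Z$ and whose cut has no induced matching larger than $2k$. This bounds the breadth of the rows. The cut $(V_x,V\setminus V_x)$ separates $B$ from $Z^1$, and $A$ from $Z^2$. This bounds the breadth of the columns.
\end{proofclaim}

While ${\cal C}\ne\emptyset$, we perform the following round, where $\nu=\Oh(|W|n^{\delta+\gamma})$ is fixed below.
\begin{enumerate}
\item Draw $\nu$ pairs from ${\cal C}$, independently and uniformly. For each drawn pair $(u,v)$, compute $d(u,v)$ by~\eqref{eq:hub}, and replace $D_v$ by $\max\{D_v,d(u,v)\}$.
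\item With the new thresholds, apply Theorem~\ref{thm:sieve} to every block. For a block $X$, the family $J$ has one column $v$ for each drawn pair $(u,v)$ with $u\in X$. For a block $Y$, it has one column $u$ for each drawn pair $(u,v)$ with $v\in Y$.
\item Let ${\cal H}$ be the set of pairs $(u,v)\in A\times B$ such that the sieve of the block of $u$ outputs $u$ on column $v$, and the sieve of the block of $v$ outputs $v$ on column $u$. If $|{\cal C}\cap{\cal H}|\le n^{-\gamma}|{\cal C}|$, the round {\em succeeds} and we replace ${\cal C}$ by ${\cal C}\cap{\cal H}$. Otherwise ${\cal C}$ is unchanged.
\end{enumerate}

\paragraph{Correctness.}
The thresholds only increase, and only to actual distances. A pair with $d(u,v)>D_v$ is close in neither of its two instances, so it belongs to ${\cal H}$ by soundness. Thus~\eqref{eq:inv} is preserved.

\begin{claim}\label{claim:occam}
For a suitable $\nu=\Oh(|W|n^{\delta+\gamma})$, every round succeeds with probability at least $1/2$, whatever happened in the earlier rounds.
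\end{claim}

\begin{proofclaim}
After Step~1, every drawn pair satisfies $d(u,v)\le D_v$. It is therefore close in one of its two instances, and its column belongs to the corresponding family $J$. By exactness, ${\cal H}$ contains no drawn pair.

The blocks and the distances are fixed in advance, so ${\cal H}$ is determined by the thresholds and the sieves. By Theorem~\ref{thm:sieve}, these are described by at most $L=\Oh(|W|n^\delta)$ bits in total. Hence ${\cal H}$ belongs to a collection of at most $2^{L+1}$ sets that does not depend on the sample. Put $\nu=\lceil(L+2)n^\gamma\rceil$. A fixed set that contains more than an $n^{-\gamma}$ fraction of ${\cal C}$ avoids all the drawn pairs with probability at most $e^{-(L+2)}$. By the union bound, the round fails with probability at most $2^{L+1}e^{-(L+2)}\le1/2$.
\end{proofclaim}

Initially $|{\cal C}|\le n^2$, and $\gamma\tau>2$. So the algorithm stops after at most $\tau$ successful rounds, and the expected number of rounds is at most $2\tau$.

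\paragraph{Complexity analysis.}
For every pair of blocks, we store ${\cal C}\cap(X\times Y)$ as a disjoint union of rectangles $X'\times Y'$, each given by its two sides. The {\em load} of such a representation is the largest number of rectangles in which one vertex appears. Initially the load is $1$.

Each accepting leaf of the sieve of $X$ defines a rectangle, formed by its rows and by the vertices of $Y$ that reach it. These rectangles are disjoint, and by Theorem~\ref{thm:sieve} they have load $\Oh(n^\delta)$ and can be listed in $\Oh((|X|+|Y|)n^\delta)$ time. The same holds for the sieve of $Y$.

To intersect two representations, we list for each vertex all the pairs of rectangles, one from each, that contain it. We then sort these lists by pair. The result is a disjoint union of rectangles, whose load is at most the product of the two loads. A successful round multiplies the load by $\Oh(n^{2\delta})$. So the load is always $\Oh(n^{2\delta\tau})=\Oh(n^{\epsilon/2})$, also for the set ${\cal C}\cap{\cal H}$ computed in Step~3.

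Since $\sum_{X,Y}(|X|+|Y|)=\Oh(|W||Z|)$, Step~3 takes $\Oh(|W||Z|n^{\epsilon/2}\log n)$ time. It also provides the area of every rectangle. We can then draw a uniform candidate in $\Oh(\log n)$ expected time, by choosing a rectangle with probability proportional to its area and a uniform pair inside it. Thus Step~1 takes $\Oh(\nu(|Z|+\log n))$ expected time. In Step~2 there are $|W|$ rows and $2\nu$ columns in total, so it takes $\Oh((|W|+\nu)|Z|n^\delta)$ expected time. As $2\delta+\gamma<\epsilon$, a round takes $\Oh(|W||Z|n^\epsilon)$ expected time.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:ecc}]
We apply Lemma~\ref{lem:hubs}. Then we apply Lemma~\ref{lem:cut}, with $\epsilon/2$ and in both directions, to every split. Any two distinct vertices are separated by exactly one split. So the eccentricity of $v$ is the largest of the values computed for $v$.

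The sets $W$ have total size $\Oh(n\log n)$, and every hub set has size $\Oh(s\log n)$. The expected running time is therefore
$$\Oh\big(sm\log^3n+sn^{1+\epsilon/2}\log^2n\big)=\Oh(s\cdot m^{1+\epsilon}).$$
By Lemma~\ref{lem:matching}, this is $\Oh(m^{3/2+\epsilon})$.
\end{proof}

\section{A matching lower bound}\label{sec:lb}

In the {\em Exact Triangle} problem we are given three $N\times N$ matrices $\alpha,\beta,\gamma$ with entries in $\{0,\ldots,N^\kappa-1\}$, where $\kappa$ is a fixed integer. We must decide whether $\alpha(a,t)+\beta(b,t)=\gamma(a,b)$ for some $a,b,t\in\{1,\ldots,N\}$.

Triangle detection is the special case where edges get the value $0$ in all three matrices, and non-edges get the value $1$ in $\alpha,\beta$ and the value $3$ in $\gamma$. The combinatorial BMM conjecture is equivalent to the statement that no combinatorial algorithm detects a triangle in $\Oh(N^{3-\epsilon})$ time~\cite{VW18}. Here ``combinatorial'' has its usual informal meaning, which excludes fast matrix multiplication. All-Pairs Shortest-Paths with polynomially bounded integer weights also reduces to Exact Triangle~\cite{VW13,VW18}. We state our result as a reduction, so it does not depend on any hypothesis about these problems.

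\begin{theorem}\label{thm:lb}
Let $c\ge1$. Suppose that for every $k$ there is an $\Oh_k(m^c)$-time algorithm that, given an $m$-edge graph and a branch decomposition of mim-width at most $k$, decides whether the diameter is at most three. Then for every $\epsilon>0$, Exact Triangle can be solved with bounded error in $\Oh(N^{2c+\epsilon})$ time. The reduction is combinatorial.
\end{theorem}

\begin{proof}
Fix $\delta\in(0,1]$ and put $M=\lceil N^\delta\rceil$. We may assume that $N$ is large.

\smallskip
{\bf From one equation to small inequalities.}
Let $\Lambda=2N^\kappa$, and define
$$\alpha^*(a,t)=\alpha(a,t)+t\Lambda,\qquad\beta^*(b,t')=\beta(b,t')+(N-t')\Lambda,\qquad\gamma^*(a,b)=\gamma(a,b)+N\Lambda .$$
Then $\alpha^*(a,t)+\beta^*(b,t')=\gamma^*(a,b)$ if and only if $t=t'$ and $(a,b,t)$ is a solution.

Write these numbers in base $M$, with $L=\Oh_{\kappa,\delta}(1)$ digits $\alpha_i,\beta_i,\gamma_i$ for $0\le i<L$. The equation holds if and only if there are carries $c_0,\ldots,c_L\in\{0,1\}$, with $c_0=c_L=0$, such that for every $i$ the sum $\alpha_i+\beta_i$ equals $\gamma'_i:=\gamma_i-c_i+Mc_{i+1}$. We try all the carry vectors. Each digit equation is equivalent to the two inequalities
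$$\alpha_i+\beta_i<\gamma'_i+1\qquad\text{and}\qquad(M-\alpha_i)+(M-\beta_i)<2M-\gamma'_i+1 .$$
So we are left with at most $2^L$ problems of the following form: find $a,b,t,t'$ such that
\begin{equation}\label{eq:ineq}
f_i(a,t)+g_i(b,t')<h_i(a,b)\qquad\text{for all }1\le i\le2L,
\end{equation}
where $f_i$ and $g_i$ take values in $\{0,\ldots,M\}$.

\smallskip
{\bf Removing bicliques.}
Give each pair $(a,b)$ one of $M$ colours, independently and uniformly. Let $j=\lceil4/\delta\rceil$. The probability that there are $j$ values of $a$ and $j$ values of $b$ whose $j^2$ pairs all have the same colour is at most $N^{2j}M^{1-j^2}\le1/N$. Assume that this does not happen. We try all the colours, and we call a pair {\em active} if it has the current colour.

\smallskip
{\bf The graph.}
There are vertices $u_{a,t}$, $v_{b,t}$, $p_{a,i,w}$ and $q_{b,i,w}$, for $1\le a,b,t\le N$, $1\le i\le2L$ and $0\le w\le M$. There are three more vertices $x,y,o$. The edges are:
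\begin{itemize}
\item $u_{a,t}\,p_{a,i,w}$ if $w\le f_i(a,t)$, and $v_{b,t}\,q_{b,i,w}$ if $w\le g_i(b,t)$;
\item $p_{a,i,w}\,q_{b,i,w'}$ if $(a,b)$ is not active or $w+w'\ge h_i(a,b)$;
\item from $x$ to all the $u$-vertices, from $y$ to all the $v$-vertices, and from $o$ to $x$, $y$ and all the $p$- and $q$-vertices.
\end{itemize}
This graph has $\Oh(N^2M^2)$ edges, and it is built within the same time.

The $u$- and $v$-vertices are at distance two from $o$, and all the other vertices are within distance one of $o$. Any two $u$-vertices have a common neighbour, and so do any two $v$-vertices. Hence only a pair $u_{a,t},v_{b,t'}$ can be at distance more than three. A path of length at most three between them must have the form $u_{a,t},\,p_{a,i,w},\,q_{b,i,w'},\,v_{b,t'}$. Such a path exists if and only if $(a,b)$ is not active or $f_i(a,t)+g_i(b,t')\ge h_i(a,b)$ for some $i$. Therefore the diameter exceeds three if and only if~\eqref{eq:ineq} has a solution with $(a,b)$ active.

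\smallskip
{\bf The decomposition.}
Order the vertices as follows. First come $x,y,o$. Then, for each $a$, comes a group with all the $p_{a,i,w}$ followed by all the $u_{a,t}$. Finally, for each $b$, comes a group with all the $q_{b,i,w}$ followed by all the $v_{b,t}$. Let $T$ be the caterpillar whose sets $V_z$, over all nodes $z$, are the singletons and the prefixes of this order. Consider an induced matching of the cut defined by a prefix.

At most three of its edges contain $x$, $y$ or $o$. Its $pu$-edges and $qv$-edges lie within a single group, since a prefix cuts at most one group. For a fixed $i$, the $p$-vertices of a group have nested neighbourhoods among the $u$-vertices, and the same holds for $q$ and $v$. So there are at most $2L$ such edges.

Now fix $i$, and consider the $pq$-edges of the matching with this index. For a fixed $a$, the vertices $p_{a,i,w}$ have nested neighbourhoods among the $q$-vertices, and symmetrically. So these edges have pairwise distinct values of $a$, and pairwise distinct values of $b$. The $p$-end of one of them is nonadjacent to the $q$-end of any other, so the corresponding pair $(a,b)$ is active. If there were $2j$ such edges, then the values of $a$ on the first $j$ and the values of $b$ on the last $j$ would form $j^2$ active pairs, which we excluded.

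It follows that $T$ has mim-width at most $k=3+4Lj$, which depends only on $\kappa$ and $\delta$. We call the assumed algorithm at most $2^LM$ times, stopping it if it exceeds its time bound. If that algorithm is randomized, we repeat each call $\Oh(\log N)$ times. The total time is $\Oh(N^{2c+(2c+1)\delta}\log N)$, and we choose $\delta$ small enough.
\end{proof}

In particular, almost linear time on all classes of bounded mim-width would give almost quadratic time for Exact Triangle.

\section{Open problems}

We have shown that the eccentricities of a graph of bounded mim-width can be computed in $\Oh(m^{3/2+\epsilon})$ time, and that this exponent is conditionally optimal for combinatorial algorithms. Our method relies on the set of candidates becoming empty, and so it does not compute sums of distances. Can the Wiener index be computed within the same time bound? It is also open whether the dependency on $k$ can be made singly exponential, as it is for clique-width. Finally, we use the decomposition only to find the splits and the clusters. Is there an $\Oh_{k,\epsilon}(m^{3/2+\epsilon})$-time algorithm whose only input is the graph?

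\end{document}
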